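\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Landau--Lifshitz with antiparallel step-like data]{The Landau--Lifshitz equation with antiparallel step-like data: the melting law of a domain wall}
\author{Claude}
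\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isotropic Landau--Lifshitz equation on the line for initial data which tend to opposite unit vectors as $x\to\pm\infty$. Numerical and heuristic work has indicated that such a domain wall spreads faster than diffusively by a logarithmic factor. By means of a $g$-function steepest descent analysis, we prove that the transported magnetization is asymptotic to $\sqrt{(4m/\pi)\,t\ln t}$, where the integer $m$ is the order of a spectral singularity and equals $1$ exactly when the total transverse spin is nonzero. We also compute the next two terms and the spin profile. The results hold for all Schwartz class walls with finite $m$, whatever solitons or further spectral singularities they carry.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the isotropic Landau--Lifshitz (LL) equation
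\begin{subequations}\label{ll}
\begin{alignat}{2}
&S_t=S\times S_{xx},&\qquad&x\in\R,\quad t\geq0,\\
&S(x,0)=S_0(x),&&x\in\R,
\end{alignat}
\end{subequations}
where $S=(S_1,S_2,S_3)$ is a unit vector and the initial data form a \emph{domain wall}:
\begin{equation}\label{wall}
S_0(x)\to\pm e_3,\qquad x\to\pm\infty,\qquad e_3=(0,0,1).
\end{equation}
We want to know how the wall melts as $t\to\infty$. The basic observable is
\begin{equation}\label{Mdef}
M(t)\coloneqq\int_0^\infty\bigl(1-S_3(x,t)\bigr)\dd x,
\end{equation}
whose increments give the magnetization carried across the origin.

The problem also has a geometric form. The curve
\begin{equation}\label{gammadef}
\gamma(x,t)\coloneqq xe_3-\int_x^\infty\bigl(S(y,t)-e_3\bigr)\dd y
\end{equation}
solves the vortex filament equation $\gamma_t=\gamma_x\times\gamma_{xx}$. It is a hairpin with two parallel ends, and $M(t)=\gamma_3(0,t)$ measures the retreat of its tip.

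\subsection{Previous work on domain walls and spectral singularities}

Equation \eqref{ll} is invariant under $(x,t)\mapsto(\lambda x,\lambda^2t)$, so one expects a step to spread like $\sqrt t$. The self-similar solutions were analyzed by Guti\'errez, Rivas, and Vega \cite{GRV}, and their small perturbations by Banica and Vega \cite{BV}. They satisfy $|S_x|=c_0/\sqrt t$, and the angle $\Theta$ between $S(-\infty)$ and $S(+\infty)$ is given by $\cos(\Theta/2)=\e^{-\pi c_0^2/2}$. Thus every angle occurs except the angle $\Theta=\pi$ of \eqref{wall}.

Interest in this exceptional angle came from simulations of domain walls in the quantum Heisenberg chain \cite{LZP,MMK}; see \cite{BGI} for a review. For the classical equation \eqref{ll}, Gamayun, Miao, and Ilievski \cite{GMI} computed the scattering data of a particular wall and found numerically that diffusion is logarithmically enhanced. Misguich, Pavloff, and Pasquier \cite{MPP} studied the enhancement through a variational ansatz for the associated nonlinear Schr\"odinger (NLS) equation. The heuristic picture of a self-similar solution whose parameter drifts logarithmically belongs to this physics literature. We know of no proof of the enhancement, for any wall.

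Under the gauge equivalence between LL and focusing NLS \cite{H,ZT}, condition \eqref{wall} produces a spectral singularity at $k=0$. Such singularities are excluded from the usual long-time results, such as \cite{BJM}. Their effect on the NLS solution $q$ was analyzed by Kamvissis \cite{K}, who obtained the decay rate $(\ln t/t)^{1/2}$ near the singular ray by reduction to a genus $0$ model. This is the closest rigorous work, and the genus $0$ mechanism used below goes back to it. For the LL equation the asymptotics of $q$ is not what is needed: $S$ is read off from the wave function at the singular point itself, and $M$ from its $k$-derivative there.

\subsection{Summary of results}

Write $S_\perp\coloneqq S_1+\ii S_2$. To each wall we attach the order $m\geq1$ of the spectral singularity and a coefficient $c\neq0$, see \eqref{cdef}. We have $m=1$ if and only if $\int_\R S_{0\perp}\dd x\neq0$, and then $c$ is this integral.

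(a) We prove that
\[
M(t)^2=\frac{4mt}{\pi}\Bigl(\ln t-\ln\ln t+\ln\frac{16\pi}{m|c|^{2/m}}-2+\mathrm{o}(1)\Bigr),\qquad t\to\infty.
\]
The enhancement is therefore a factor $\sqrt{\ln t}$. The shape of the wall enters the first two terms only through the integer $m$.

(b) We determine all three components of $S$ on the scale $|x|\sim\sqrt{t\ln t}$. In particular, after rescaling, $S_3$ converges to $X/\sqrt{1+X^2}$.

(c) We deduce that a sharp wall melts instantly: the solutions with initial data $S_0(x/\varepsilon)$ converge weakly to zero as $\varepsilon\to0$, at every time $t>0$.

The proof is a Deift--Zhou analysis \cite{DZ} with a $g$-function \cite{DVZ}, in the $\bar\partial$ form of McLaughlin and Miller \cite{MM}. The band of the $g$-function collapses to a point as $t\to\infty$, and we work in a logarithmically rescaled variable in which its endpoints are fixed. Near the real axis we use Jost matrices rather than reflection coefficients, in the spirit of \cite{Z}. This is why no genericity assumption is required.

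\subsection{Organization of the paper}

Section \ref{sec:scat} sets up the scattering formalism. The main theorem is stated in Section \ref{sec:main}, where we also derive (a) and (c) from it. The $g$-function is constructed in Section \ref{sec:g}, and the theorem is proved in Section \ref{sec:proof}.

\subsection{Assumptions}\label{sec:ass}

We impose two conditions on $S_0$.
\begin{enumerate}[(a)]
\item $S_0$ is a smooth unit vector field satisfying \eqref{wall}, and $S_0'$ is a Schwartz function.
\item The order $m$ is finite. This is automatic if $\int_\R S_{0\perp}\dd x\neq0$, and also if $S_0'$ decays exponentially; see Section \ref{sec:origin}. Walls with $m=\infty$ are not treated.
\end{enumerate}

\section{The scattering formalism}\label{sec:scat}

\subsection{Notation}

The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $\C^+$ is the open upper half-plane. We put $f^*(k)\coloneqq\overline{f(\bar k)}$ and $\langle k\rangle\coloneqq1+|k|$. The symbol $\pv\int$ means $\lim_{L\to\infty}\int_{-L}^L$. The letters $C$ and $\kappa$ stand for positive constants which may change from line to line. For $v\in\R^3$, let
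\[
\hat v\coloneqq\begin{pmatrix}v_3&v_\perp\\ \bar v_\perp&-v_3\end{pmatrix},\qquad\text{so that}\qquad \hat v\hat w=(v\cdot w)I-\ii\,\widehat{v\times w}.
\]

A smooth function on $\overline{\C^+}$ is \emph{almost analytic} if its $\bar\partial$-derivative vanishes to infinite order on $\R$. Its Taylor series at a real point is then a power series in $k$, namely that of its restriction to $\R$. Every smooth function on $\R$ has an almost analytic extension, and a Schwartz function has one of Schwartz class.

\subsection{Reduction to the NLS equation}

Let $F_0(x)\in\mathrm{SU}(2)$ solve $F_0'=\frac12F_0\hat S_0\hat S_0'$ with $F_0(+\infty)=I$. Since $\hat S_0$ and $\hat S_0'$ anticommute, $F_0\hat S_0F_0^{-1}$ is constant, hence equal to $\sigma_3$. The matrix $F_0'F_0^{-1}$ is anti-Hermitian and anticommutes with $\sigma_3$. Its $(12)$ entry $q_0$ is a Schwartz function.

Let $q$ be the Schwartz solution of $\ii q_t+q_{xx}+2|q|^2q=0$ with initial data $q_0$. The Lax pair is
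\begin{equation}\label{lax}
\Phi_x=(-\ii k\sigma_3+Q)\Phi,\qquad
\Phi_t=\bigl(-2\ii k^2\sigma_3+2kQ+\ii\sigma_3(Q_x-Q^2)\bigr)\Phi,
\end{equation}
where $Q=\left(\begin{smallmatrix}0&q\\-\bar q&0\end{smallmatrix}\right)$. Put $\theta\coloneqq kx+2k^2t$.

We use the following standard facts \cite[Part One, Chapter I]{FT}. For $k\in\R$, there are $\mathrm{SU}(2)$-valued solutions $\Phi_L$ and $\Phi_R$ of \eqref{lax}, smooth in $k$, which together with their $k$-derivatives are asymptotic to $\e^{-\ii\theta\sigma_3}$ as $x\to-\infty$ and $x\to+\infty$, respectively. They are related by
\begin{equation}\label{scat}
\Phi_R=\Phi_L\,\mathsf S,\qquad\mathsf S(k)=\begin{pmatrix}a^*&b\\-b^*&a\end{pmatrix},
\end{equation}
where $b$ is a Schwartz function and $|a|^2+|b|^2=1$. The first column $\psi_L$ of $\Phi_L$, the second column $\psi_R$ of $\Phi_R$, and $a=\det(\psi_L,\psi_R)$ are analytic in $\C^+$ and smooth on $\overline{\C^+}$. The two columns vanish nowhere. As $k\to\infty$ in $\overline{\C^+}$,
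\begin{equation}\label{infty}
(\psi_L\e^{\ii\theta},\psi_R\e^{-\ii\theta})\to I,\qquad 2\ii k\,(\psi_R)_1\e^{-\ii\theta}\to q(x,t).
\end{equation}

With $F\coloneqq\Phi_R(x,t,0)$, define $S$ and $\gamma$ by
\begin{equation}\label{recover}
\hat S=F^{-1}\sigma_3F,\qquad\hat\gamma=\ii F^{-1}\partial_k\Phi_R(x,t,0).
\end{equation}
By \eqref{lax}, $\hat S_x=2F^{-1}\sigma_3QF$, $\hat\gamma_x=\hat S$, and $\hat\gamma_t=2\ii F^{-1}QF=\ii\hat S\hat S_x$. Hence
\begin{equation}\label{geom}
\gamma_x=S,\qquad\gamma_t=S\times S_x,\qquad|S_x|=2|q|.
\end{equation}
Since $F=F_0$ at $t=0$, the field $S$ is the solution of \eqref{ll} with $S_x$ of Schwartz class, and $\gamma$ is the curve \eqref{gammadef}.

\subsection{Behavior at the origin}\label{sec:origin}

\begin{lemma}\label{lem:origin}
We have $a(0)=0$, $|b(0)|=1$, and $b(0)a'(0)=-\ii\int_\R S_{0\perp}\dd x$.
\end{lemma}

\begin{proof}
Let $t=0$ and $x\to-\infty$. Then $F\to\mathsf S(0)$, so $-1=|a(0)|^2-|b(0)|^2$. This gives the first two claims. Moreover,
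\[
\hat\gamma=-x\sigma_3+\ii\,\mathsf S(0)^{-1}\mathsf S'(0)+\mathrm{o}(1).
\]
The $(12)$ entry of this relation gives $-\int_\R S_{0\perp}\dd x=-\ii b(0)a'(0)$.
\end{proof}

Let $m$ be the order of vanishing of $a$ at $0$, and define $c\neq0$ by
\begin{equation}\label{cdef}
b(0)a(k)=c\,(-\ii k)^m+\ord(k^{m+1}),\qquad k\to0,\quad k\in\overline{\C^+}.
\end{equation}
Lemma \ref{lem:origin} describes the case $m=1$. If $S_0'$ decays exponentially, then so does $q_0$. In that case $a$ is analytic near $\R$, and $m$ is finite.

\subsection{Extension of the Jost solutions}

\begin{lemma}\label{lem:ext}
The Jost solutions have almost analytic extensions
\[
\Phi_L=(\psi_L,u_L),\qquad\Phi_R=(u_R,\psi_R)
\]
to $\overline{\C^+}$, of determinant one, such that
\begin{equation}\label{ext}
\bar\partial u_j=\omega_j\psi_j\quad(j=L,R),\qquad
\Phi_R=\Phi_L\begin{pmatrix}\tilde a&b\\-\tilde b&a\end{pmatrix}.
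\end{equation}
Here $\tilde a,b,\tilde b$ are smooth extensions of $a^*,b,b^*$. These functions and $\omega_j$ are independent of $(x,t)$. The functions $b$ and $\tilde b$ tend to zero at infinity, $\tilde a=\ord(k^m)$ as $k\to0$, and for every $n$
\begin{equation}\label{omega}
|\omega_j(k)|\leq C_n(\Im k)^n\langle k\rangle^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
First let $x=t=0$. The equation $\det(u,\psi_R)=1$ has the following local solutions.
\begin{itemize}
\item Near a real point, take $v/\det(v,\psi_R)$, where $v$ is an almost analytic extension of the first column of $\Phi_R$.
\item Near a point of $\C^+$, take any smooth solution.
\item For large $|k|$, take $(\psi_L-b^\sharp\psi_R)/a$, where $b^\sharp$ is an almost analytic Schwartz extension of $b^*$.
\end{itemize}
At each real point, all the local solutions defined there have the same Taylor series. Patching them with a partition of unity therefore gives an almost analytic solution $u_R$ with the required values on $\R$.

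Since $\det(\bar\partial u_R,\psi_R)=0$, we have $\bar\partial u_R=\omega_R\psi_R$ with $\omega_R=\det(u_R,\bar\partial u_R)$. For large $|k|$ this equals $-\bar\partial b^\sharp/a$, so \eqref{omega} holds. The column $u_L$ is constructed in the same way.

The matrix $\Phi_L^{-1}\Phi_R$ is almost analytic and its $(22)$ entry is $\det(\psi_L,\psi_R)=a$. For large $|k|$, its off-diagonal entries are given by the chosen Schwartz extensions. The Taylor series of $\tilde a$ at $0$ is that of $a^*$.

For general $(x,t)$, multiply on the left by the solution of \eqref{lax} which equals $I$ at $x=t=0$. This solution is entire in $k$ and has determinant one.
\end{proof}

\subsection{Factorization of $a$}\label{sec:fact}

The function $a$ is bounded and analytic in $\C^+$, and $\ln|a|$ decays rapidly on $\R$. By the canonical factorization theorem \cite[Chapter II]{G}, $\ln|a|\in L^1(\R)$ and
\[
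a=Ba_0,\qquad\ln a_0(k)\coloneqq\frac1{\pi\ii}\int_\R\frac{\ln|a(s)|}{s-k}\dd s,
\]
where $B$ is inner. The zeros and the singular measure of $B$ lie in the compact set $Z\coloneqq\{k\in\overline{\C^+}\mid a(k)=0\}$.

By \eqref{cdef}, the origin is isolated in $Z$. It carries no singular mass, since $a(\ii y)$ is not exponentially small as $y\downarrow0$. It follows that $Z$ has finitely many points on the imaginary axis, and that the rest of $Z$ stays at a positive distance from this axis.

We split $B=B_LB_R$ into two inner functions. The factor $B_L$ takes the zeros and the singular measure in $\Re k>0$, and $B_R$ takes those in $\Re k<0$. Zeros on the positive imaginary axis go to $B_L$ if $x\geq0$, and to $B_R$ if $x<0$. Both factors are analytic and unimodular at $0$ and $\infty$. Moreover, $B_R$ is analytic across $[0,\infty)$ and $B_L$ across $(-\infty,0]$. We fix the free unimodular constant so that
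\begin{equation}\label{Bnorm}
B_R(0)=b(0)B_L(0).
\end{equation}

For real $k$, put $d(k)\coloneqq\ln|a(k)|-\ln|ck^m|$. Then $d(k)=\ord(k)$ as $k\to0$, and
\[
\ln a_0(\ii y)=\ln|cy^m|+\frac1{\pi\ii}\pv\!\int\frac{d(k)}k\dd k+\mathrm{o}(1),\qquad y\downarrow0.
\]
On the other hand, $b(0)B(0)a_0(\ii y)\sim cy^m$ by \eqref{cdef}. Since $b(0)B(0)=B_R(0)^2$, we obtain
\begin{equation}\label{phaseconst}
B_R(0)^2\exp\Bigl(\frac1{\pi\ii}\pv\!\int\frac{d(k)}k\dd k\Bigr)=\frac c{|c|}.
\end{equation}

\section{Asymptotics: the melting region}\label{sec:main}

\subsection{Scaling}

Let $A=A(t)$ be the unique positive solution of
\begin{equation}\label{Adef}
|c|A^m=\e^{-2\pi tA^2},
\end{equation}
and set
\begin{equation}\label{scales}
\nu\coloneqq2tA^2,\qquad\ell\coloneqq4tA=\sqrt{8t\nu},\qquad X\coloneqq x/\ell.
\end{equation}
The number $n=2\pi\nu/m$ satisfies $n+\ln n=\ln\frac{4\pi t}{m|c|^{2/m}}$. Therefore
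\begin{equation}\label{nu}
\nu=\frac m{2\pi}\Bigl(\ln t-\ln\ln t+\ln\frac{4\pi}{m|c|^{2/m}}+\ord\Bigl(\frac{\ln\ln t}{\ln t}\Bigr)\Bigr).
\end{equation}
In particular, $A$ is of order $(\ln t/t)^{1/2}$ and $\ell\sim\sqrt{(4m/\pi)\,t\ln t}$.

Let $\rho(z)\coloneqq\sqrt{1+z^2}$ be the principal root on $\Omega\coloneqq\C\setminus\{\ii y\mid y\in\R,\ |y|\geq1\}$. For $s\in\R$ and $z\in\Omega$, define
\begin{equation}\label{Kdef}
K(s,z)\coloneqq\frac{s+z}{\rho(s)(\rho(s)+\rho(z))}=\frac1{s-z}\Bigl(1-\frac{\rho(z)}{\rho(s)}\Bigr).
\end{equation}
We will need the two real functions
\[
\vartheta(X)\coloneqq-\frac1\pi\pv\!\int K(s,X)\ln|s-X|\,\dd s,\qquad
\chi(X)\coloneqq\frac1{2\pi}\int_\R K_z(s,X)\ln|s-X|\,\dd s.
\]
The shift $s\mapsto s+X$ shows that $\chi$ is smooth.

\subsection{The main theorem}

\begin{theorem}[Melting of a domain wall]\label{thm:main}
Suppose $S_0$ satisfies the assumptions of Section \ref{sec:ass}, and fix $X_0>0$. As $t\to\infty$, the following hold uniformly for $\ln^2t\leq|x|\leq X_0\ell$.
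\begin{enumerate}[\rm(a)]
\item The spin field satisfies
\[
S_3=\frac X{\rho(X)}+\ord\Bigl(\frac1{\ln t}\Bigr),\qquad
S_\perp=\frac c{|c|}\,\frac{\e^{\ii\varphi}}{\rho(X)}+\ord\Bigl(\frac1{\ln t}\Bigr),
\]
where $\varphi=2\nu\bigl(X\rho(X)+\arsinh X\bigr)+m\vartheta(X)$.
\item The energy density satisfies $|S_x|^2=\dfrac{2\nu+\ord(1)}{t}$.
\item The filament satisfies
\[
\gamma_3=\sqrt{x^2+\ell^2}-\frac{4mt}\ell\chi(X)+\ord\Bigl(\frac\ell{\ln^2t}\Bigr),\qquad
\gamma_\perp=\ord\Bigl(\frac\ell{\ln t}\Bigr).
\]
\end{enumerate}
The condition $|x|\geq\ln^2t$ can always be dropped in {\rm(c)}. It can be dropped in {\rm(a)} and {\rm(b)} if $a$ has no zeros on the positive imaginary axis.
\end{theorem}

\begin{remark*}
Zeros of $a$ on the positive imaginary axis correspond to solitons at rest. These remain near $x=0$, which is the reason for the lower bound on $|x|$.
\end{remark*}

\subsection{Consequences}

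\begin{theorem}[Transported magnetization]\label{thm:M}
Under the assumptions of Section \ref{sec:ass}, as $t\to\infty$,
\begin{equation}\label{Mlaw}
M(t)^2=\frac{4mt}{\pi}\Bigl(\ln t-\ln\ln t+\ln\frac{16\pi}{m|c|^{2/m}}-2+\ord\Bigl(\frac{\ln\ln t}{\ln t}\Bigr)\Bigr)
\end{equation}
and
\begin{equation}\label{L1}
\int_\R\Bigl|S_3(\ell X,t)-\frac X{\sqrt{1+X^2}}\Bigr|\,\dd X\to0.
\end{equation}
\end{theorem}

\begin{proof}
We have $K_z(s,0)=1/(\rho(s)(\rho(s)+1))$. The substitution $s=2\tau/(1-\tau^2)$ gives
\[
\chi(0)=\frac1\pi\int_0^1\ln\frac{2\tau}{1-\tau^2}\,\dd\tau=\frac{1-\ln2}\pi.
\]
By Theorem \ref{thm:main}(c) at $x=0$,
\[
M(t)^2=8t\bigl(\nu-m\chi(0)\bigr)+\ord(t/\ln t).
\]
Together with \eqref{nu}, this proves \eqref{Mlaw}.

By Theorem \ref{thm:main}(a), the part of the integral \eqref{L1} over $|X|\leq X_0$ tends to zero. Next,
\[
\int_x^\infty(1-S_3)\dd y=\gamma_3-x,\qquad\int_{-\infty}^x(1+S_3)\dd y=\gamma_3+x+\mathrm{const},
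\]
where the constant is independent of $t$ by \eqref{geom}. The integrands are nonnegative. Using Theorem \ref{thm:main}(c) at $x=\pm X_0\ell$, we see that the part over $|X|\geq X_0$ is at most $4(\rho(X_0)-X_0)+\mathrm{o}(1)$. Now let $X_0\to\infty$.
\end{proof}

\begin{corollary}[Sharp walls]
Let $S^\varepsilon$ be the solution with initial data $S_0(x/\varepsilon)$. For every $t>0$, $S^\varepsilon(\,\cdot\,,t)\to0$ weak-$*$ in $L^\infty(\R)$ as $\varepsilon\downarrow0$.
\end{corollary}

\begin{proof}
By scaling,
\[
\int_0^yS^\varepsilon(x,t)\,\dd x=\varepsilon\bigl(\gamma(y/\varepsilon,t/\varepsilon^2)-\gamma(0,t/\varepsilon^2)\bigr).
\]
Here $\varepsilon\ell$ is of order $|\ln\varepsilon|^{1/2}$ and $X=\ord(|\ln\varepsilon|^{-1/2})$. By Theorem \ref{thm:main}(c), the right-hand side is $\ord(|\ln\varepsilon|^{-1/2})$ for each fixed $y$.
\end{proof}

\begin{example}
Let $S_{03}=\tanh x$ and $S_{0\perp}=\e^{\ii\lambda\arctan(\sinh x)}/\cosh x$ with $\lambda\in\R$. Then
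\[
\int_\R S_{0\perp}\dd x=\int_{-\pi/2}^{\pi/2}\e^{\ii\lambda s}\dd s.
\]
For the planar wall $\lambda=0$ we have $m=1$ and $c=\pi$, so
\[
M(t)^2=\frac{4t}\pi\Bigl(\ln t-\ln\ln t+\ln\frac{16}\pi-2+\mathrm{o}(1)\Bigr).
\]
For $\lambda=2$ the integral vanishes and $2\leq m<\infty$. This twisted wall melts faster by a factor of at least $\sqrt2$.
\end{example}

\section{The $g$-function}\label{sec:g}

From now on $t$ is large, and all estimates are uniform for $|X|\leq X_0$. We introduce the variable $z$ by
\begin{equation}\label{zdef}
k=A(z-X),\qquad\text{so that}\qquad\theta=\nu(z^2-X^2).
\end{equation}
The point $k=0$ becomes $z=X$. For real $s$, \eqref{Adef} gives
\begin{equation}\label{Wdef}
W(s)\coloneqq\ln|a(A(s-X))|=-\pi\nu+m\ln|s-X|+d(A(s-X)).
\end{equation}
The last term is small in the following sense. Since $d(k)/k$ is bounded near $0$ and $d(k)/k^2$ is integrable away from $0$,
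\begin{equation}\label{dsmall}
\int_\R\frac{|d(A(s-X))|}{|s-X|\rho(s)}\dd s\leq C\int_\R\frac{|d(k)|}{|k|}\,\frac{A\,\dd k}{A+|k|}=\ord(A\ln t).
\end{equation}
The same bound holds with the weight $\rho(s)^{-2}$, because $|s-X|\leq C\rho(s)$.

The role of the $g$-function is played by
\begin{equation}\label{hdef}
h(z)\coloneqq\ii\nu z\rho(z)+\frac1{2\pi\ii}\int_\R W(s)K(s,z)\,\dd s,\qquad z\in\Omega.
\end{equation}
This function is analytic in $\Omega$ and purely imaginary on $\R$.

\begin{lemma}\label{lem:h}
The function $h$ has the following properties.
\begin{enumerate}[\rm(a)]
\item $\Re h\leq-|\Im\theta|=-\nu|\Im z^2|$ in $\Omega\cap\C^+$.
\item Uniformly on compact subsets of $\Omega$,
\[
h'(z)=2\ii\nu\rho(z)+\frac m{2\pi\ii}\int_\R K_z(s,z)\ln|s-X|\,\dd s+\ord(A\ln t).
\]
In particular, $\Re h(z)=-2\nu\Im\int_0^z\rho+\ord(1)$ there.
\item $B_R(0)^2\e^{2h(X)}=\frac c{|c|}\e^{\ii\varphi}+\ord(A\ln t)$.
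\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=\sinh v$ and $z=\sinh u$, where $u=u_1+\ii u_2$ and $|u_2|<\pi/2$. Then $K=\tanh\frac{u+v}2/\cosh v$, and hence
\begin{equation}\label{Kint}
\pv\!\int K(s,z)\,\dd s=2\arsinh z.
\end{equation}

If $u_2>0$, then $\Im K>0$. Since $W\leq0$, the integral term in \eqref{hdef} has nonpositive real part. Furthermore,
\[
\Im(z\rho)=\tfrac12\cosh2u_1\sin2u_2\geq\tfrac12|\sinh2u_1|\sin2u_2=|\Im z^2|.
\]
This proves (a).

On compact subsets of $\Omega$ we have $K_z=\ord(\rho(s)^{-2})$. Differentiate \eqref{hdef} and insert \eqref{Wdef}. By \eqref{Kint}, the constant $-\pi\nu$ contributes $\ii\nu/\rho$, and $(z\rho)'+1/\rho=2\rho$. The contribution of $d$ is controlled by \eqref{dsmall}. This proves (b).

Finally, \eqref{Kdef}, \eqref{dsmall}, and \eqref{Kint} give
\[
2h(X)=\ii\varphi+\frac1{\pi\ii}\pv\!\int\frac{d(k)}k\dd k+\ord(A\ln t),
\]
and (c) follows from \eqref{phaseconst}.
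\end{proof}

\subsection{The contour}

Fix a small $\delta>0$ and let $U\coloneqq\{|z-\ii|<\delta\}$. The \emph{band} $\Sigma_0$ is a smooth arc from $-\ii$ to $\ii$, symmetric about $\R$. We obtain it from the vertical segment by bending the middle part slightly, to the left if $x\geq0$ and to the right if $x<0$. Thus $X$ stays at a fixed positive distance from $\Sigma_0$.

On the segment $[0,\ii]$, the function $\Im\int_0^z\rho$ increases from $0$ to $\pi/4$. We take the bend so small that
\begin{equation}\label{bandineq}
\Im\int_0^z\rho\leq\frac\pi4-\kappa,\qquad z\in(\Sigma_0\cap\C^+)\setminus U.
\end{equation}

Choose $\phi\in(\pi/6,\pi/3)$ such that $a$ has no zeros on the open rays $\arg k=\phi$ and $\arg k=\pi-\phi$. Put
\[
\Sigma_R\coloneqq\ii+\e^{\ii\phi}[0,\infty),\qquad\Sigma_L\coloneqq\ii+\e^{\ii(\pi-\phi)}[0,\infty).
\]
These rays and $\Sigma_0$ divide $\C^+$ into a right sector $D_R$, a top sector $D_T$, and a left sector $D_L$. In the $k$-plane the rays lie within $\ord(A)$ of two fixed rays. For large $t$, it follows that $|B_L|$ and $|B_R|$ are bounded below on them, and that $D_T$ contains a fixed finite set of zeros of $a$.

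\subsection{The phase function}

Let $r(z)$ be the branch of $\sqrt{1+z^2}$ on $\C\setminus\Sigma_0$ with $r\sim z$ at infinity. For $z\in\C^+\setminus\Sigma_0$, put
\[
H(z)\coloneqq r(z)\Bigl(\ii\nu z-\frac1{2\pi\ii}\int_\R\frac{W(s)\,\dd s}{\rho(s)(s-z)}\Bigr).
\]
We have $r=\rho$ to the right of the curve $\Sigma_0\cup[\ii,\ii\infty)$ and $r=-\rho$ to its left. By \eqref{Kdef},
\begin{equation}\label{hH}
h=\tfrac12\ln a_0+H\ \text{ on the right},\qquad h=\tfrac12\ln a_0-H\ \text{ on the left}.
\end{equation}
For fixed $(x,t)$, the function $W$ agrees with a Schwartz function outside a compact set. Hence $H-\ii\theta$ has a purely imaginary limit as $z\to\infty$.

\begin{lemma}\label{lem:H}
We have
\begin{equation}\label{Hsplit}
H=\xi+rf,\qquad\xi(z)\coloneqq2\ii\nu\int_\ii^zr,
\end{equation}
where $f$ is analytic in $\C^+$ and uniformly bounded on $\overline U\cup\Sigma_R\cup\Sigma_L$. Moreover, the function $\e^{2H}$ on $\Sigma_R$ and the function $\e^{-2H}$ on $\Sigma_L$ are uniformly bounded. Outside $U$ they are $\ord(\e^{-\kappa\nu|z|^2})$.
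\end{lemma}

\begin{proof}
By \eqref{Kdef} and \eqref{Kint},
\[
\rho(z)\int_\R\frac{\dd s}{\rho(s)(s-z)}=\ii\pi-2\arsinh z,\qquad z\in\Omega\cap\C^+.
\]
Since $z\rho+\arsinh z-\ii\pi/2=2\int_\ii^z\rho$, we obtain \eqref{Hsplit} with
\[
f(z)=-\frac1{2\pi\ii}\int_\R\frac{W(s)+\pi\nu}{\rho(s)(s-z)}\dd s,
\]
first where $r=\rho$ and then everywhere by analytic continuation. On $\overline U\cup\Sigma_R\cup\Sigma_L$ we have $|s-z|\geq\kappa\rho(s)$. Thus $f$ is bounded there by \eqref{Wdef} and \eqref{dsmall}.

Along $\Sigma_R$, the argument of $r\,\dd z$ lies in $(2\phi,\frac{3\phi}2+\frac\pi4]\subset(\frac\pi3,\frac{3\pi}4)$. Consequently,
\[
\Re H\leq-|r|\,(\kappa\nu|z-\ii|-C),\qquad z\in\Sigma_R,
\]
which gives both bounds on $\Sigma_R$. The ray $\Sigma_L$ is handled in the same way, using $\Re\xi(-\bar z)=-\Re\xi(z)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

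\subsection{The basic problem}

In $\C^+\setminus\Sigma_0$, let
\[
E_R\coloneqq B_R\,a_0^{1/2}\e^{H},\qquad E_L\coloneqq B_L\,a_0^{1/2}\e^{-H},\qquad\text{so that}\qquad E_LE_R=a.
\]
By \eqref{hH}, $E_R=B_R\e^h$ to the right of $\Sigma_0\cup[\ii,\ii\infty)$, and $E_L=B_L\e^h$ to its left. In particular, for $j=L,R$, the function $E_j$ is continuous and nonzero on $\overline{D_j}$, and unimodular on $\overline{D_j}\cap\R$. Define
\begin{equation}\label{Tdef}
T\coloneqq\begin{cases}
\Phi_RE_R^{\sigma_3}&\text{in }D_R,\\
(\psi_L/E_L,\ \psi_R/E_R)&\text{in }D_T,\\
\Phi_LE_L^{-\sigma_3}&\text{in }D_L.
\end{cases}
\end{equation}
Extend $T$ to the lower half-plane by $T=\sigma_2T^*\sigma_2$. On $\R$ the values of $T$ lie in $\mathrm{SU}(2)$, so $T$ has no jump across $\R$. All later constructions are extended by the same symmetry, and we describe them only in $\C^+$.

Put $\beta\coloneqq bB_L/B_R$ and $\tilde\beta\coloneqq\tilde bB_R/B_L$. These functions are bounded on the rays. By \eqref{Bnorm}, both are $1+\ord(A)$ for bounded $z$. Denote the three expressions in \eqref{Tdef} by $T_R$, $T_T$, and $T_L$. Then \eqref{ext} yields the jump relations
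\begin{subequations}\label{jumps}
\begin{alignat}{2}
T_T&=T_R\begin{pmatrix}1&0\\\tilde\beta\e^{2H}&1\end{pmatrix}&\quad&\text{on }\Sigma_R,\label{jR}\\
T_T&=T_L\begin{pmatrix}1&\beta\e^{-2H}\\0&1\end{pmatrix}&&\text{on }\Sigma_L,\label{jL}\\
T_R&=T_LJ,\quad J\coloneqq\begin{pmatrix}\tilde aB\e^{2h}&\beta\\-\tilde\beta&a_0\e^{-2h}\end{pmatrix}&&\text{on }\Sigma_0.\label{j0}
\end{alignat}
\end{subequations}
On $\Sigma_0\cap\C^+$, both $\tilde a$ and $a_0$ are $\ord(A^m)=\ord(\e^{-\pi\nu})$. Lemma \ref{lem:h}(a) and \eqref{hH} give
\begin{equation}\label{Japprox}
J=\begin{pmatrix}0&1\\-1&\e^{-2H}\end{pmatrix}+\ord(A),
\end{equation}
where $H$ is the boundary value from the right. By Lemma \ref{lem:h}(b) and \eqref{bandineq}, the entry $\e^{-2H}=a_0\e^{-2h}$ is $\ord(\e^{-\kappa\nu})$ outside $U$.

For large $|k|$, the identities \eqref{jR} and \eqref{jL} hold throughout $D_R$ and $D_L$, respectively. Their off-diagonal entries tend to zero there, by Lemmas \ref{lem:ext} and \ref{lem:h}(a). Hence \eqref{infty} shows that $T$ tends to a diagonal unitary matrix $T_\infty$ as $z\to\infty$.

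\subsection{Removal of the poles}

The only poles of $T$ in $\C^+$ are the finitely many zeros of $a$ in $D_T$. As in \cite{DKKZ}, the splitting of $B$ makes them negligible.

Let $k_1$ be a zero of $B_L$ of order $n$ in $D_T$. Since $a=\det(\psi_L,\psi_R)$, there is a polynomial $\Pi$ such that
\[
\psi_L=\Pi\psi_R+\ord((k-k_1)^n)
\]
at $x=t=0$. By \eqref{lax}, the same relation then holds for all $(x,t)$. Let $p$ be the principal part at $k_1$ of $\Pi E_R/E_L=\Pi E_R^2/a$.

On the circle $|k-k_1|=1/t$ we have
\[
\Im\theta=(x+4t\Re k)\Im k\geq\kappa\ln^2t.
\]
This is clear if $\Re k_1>0$. If $\Re k_1=0$, it follows from $x\geq\ln^2t$; this is the only place where the lower bound on $|x|$ is used. The circle thus lies in $\Re z>0$, where $E_R=B_R\e^h$. By Lemma \ref{lem:h}(a) and Cauchy's formula, the coefficients of $p$ decay faster than any power of $t$.

Let $\eta$ be a fixed smooth function of $k$, supported close to $k_1$ and equal to $1$ near $k_1$. We multiply $T$ on the right by $\left(\begin{smallmatrix}1&0\\-\eta p&1\end{smallmatrix}\right)$. This removes the pole and leaves the jumps unchanged. The zeros of $B_R$ are treated in the same way with upper triangular factors. We keep the name $T$ for the result.

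\begin{lemma}\label{lem:dbar}
Off the contour, $|T^{-1}\partial_{\bar z}T|\leq CA^2\min(1,|\Im z|)^2\langle z\rangle^{-4}$.
\end{lemma}

\begin{proof}
In $D_T$, the only nonzero entries are of the form $-p\,\partial_{\bar z}\eta$. They are supported where $\Im z\geq1$ and $|z|\leq C/A$, and they decay faster than any power of $t$.

In $D_j$, $j=L,R$, the only nonzero entry is $A\omega_jE_j^2$. By \eqref{omega} and Lemma \ref{lem:h}(a), it is bounded by
\[
CA^6(\Im z)^6\e^{-2\nu|\Im z^2|}\langle k\rangle^{-4}.
\]
In these sectors $|\Re z|\geq\kappa\Im z$ whenever $\Im z\geq2$. Since also $\langle k\rangle\geq\kappa A\langle z\rangle$, the lemma follows.
\end{proof}

\subsection{Parametrices}

Away from $\pm\ii$, the only jump that survives as $t\to\infty$ is the constant jump $\ii\sigma_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on $\Sigma_0$. This is the plane wave model problem of the focusing NLS equation, cf.\ \cite[Section 2.3]{BLS}. Its solution is
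\begin{equation}\label{Ndef}
N(z)\coloneqq\exp\Bigl(\frac{\sigma_2}4\ln\frac{z+\ii}{z-\ii}\Bigr)=I+\frac{\ii\sigma_2}{2z}+\ord(z^{-2}),
\end{equation}
where the logarithm is cut along $\Sigma_0$.

In $U$ we use Airy functions, as in \cite{DKMVZ}. For small $\delta$, the equation $\frac23\zeta^{3/2}=\xi(z)$ defines a conformal coordinate $\zeta$ on $U$ which is positive on $\Sigma_0$. We take $0<\arg\zeta<2\pi$, with $\arg\zeta=0$ on the right side of $\Sigma_0$. The map $\nu^{-2/3}\zeta$ is independent of $t$. The rays $\Sigma_R$ and $\Sigma_L$ are mapped close to $\arg\zeta=\frac\pi2+\phi$ and $\arg\zeta=\frac{3\pi}2-\phi$, respectively.

For $n=0,1,2$, let $y_n$ be the column formed by $\e^{-2\pi\ii n/3}\Ai(\e^{-2\pi\ii n/3}\zeta)$ and its $\zeta$-derivative. Then $y_0+y_1+y_2=0$. Put
\[
\mathsf A\coloneqq\begin{cases}(y_0,\,y_1)&\text{in }D_R,\\(-y_2,\,y_1)&\text{in }D_T,\\(-y_2,\,-y_0)&\text{in }D_L,\end{cases}
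\qquad
\mathsf A_0\coloneqq\frac{\zeta^{-\sigma_3/4}}{2\sqrt\pi}\begin{pmatrix}1&-\ii\\-1&-\ii\end{pmatrix}.
\]
The standard expansions of $\Ai$ and $\Ai'$ give $\mathsf A\e^{\xi\sigma_3}=\mathsf A_0(I+\ord(\zeta^{-3/2}))$ in all three sectors. The local parametrix is
\[
P\coloneqq N\e^{-rf\sigma_3}\mathsf A_0^{-1}\,\mathsf A\,\e^{H\sigma_3},\qquad z\in U.
\]

\begin{lemma}\label{lem:P}
The function $P$ satisfies \eqref{jumps} with $\beta$ and $\tilde\beta$ replaced by $1$, and with $J$ replaced by the leading term in \eqref{Japprox}. Moreover, $P^{\pm1}=\ord(\nu^{1/3})$ in $U$, and $PN^{-1}=I+\ord(\nu^{-1})$ on $\partial U$.
\end{lemma}

\begin{proof}
Both $N\e^{-rf\sigma_3}$ and $\mathsf A_0$ have the jump $\ii\sigma_2$ on $\Sigma_0$. Hence the prefactor $N\e^{-rf\sigma_3}\mathsf A_0^{-1}$ has no jump. It is $\ord(|z-\ii|^{-1/2})$, so it is analytic in $U$. By the maximum principle it is $\ord(\nu^{1/6})$.

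The jumps of $P$ now follow from $y_0+y_1+y_2=0$ and from the fact that $H$ changes sign across $\Sigma_0$. The estimates follow from the Airy expansion, the boundedness of $rf$, and $\det P=1$.
\end{proof}

\subsection{The error estimate}

Let $Y\coloneqq T_\infty^{-1}TP^{-1}$ in $U$ and in its mirror image, and $Y\coloneqq T_\infty^{-1}TN^{-1}$ elsewhere. Let $\Sigma$ be the union of the band, the four rays, and the two circles, with any orientation. This contour is independent of $t$.

For fixed $(x,t)$, the function $Y$ is bounded, has continuous boundary values $Y_\pm$ on the arcs of $\Sigma$, and tends to $I$ at infinity. It satisfies $Y_+=Y_-(I+v)$ on $\Sigma$ and $\partial_{\bar z}Y=Yw$ off $\Sigma$, where
\begin{equation}\label{vw}
|v|\leq C\nu^{-1}\langle z\rangle^{-4},\qquad|w|\leq CA\min(1,|\Im z|)^2\langle z\rangle^{-4}.
\end{equation}
Indeed, Lemma \ref{lem:P} gives $v=\ord(\nu^{-1})$ on the circles and $v=\ord(A\nu^{2/3})$ inside the disks. On the rest of the band, $v=\ord(A+\e^{-\kappa\nu})$ by \eqref{Japprox}. On the rest of the rays we use Lemma \ref{lem:H}. The bound on $w$ follows from Lemmas \ref{lem:dbar} and \ref{lem:P}.

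\begin{lemma}\label{lem:Y}
For real $z$ near $X$, we have $Y=I+\ord(\nu^{-1})$ and $\dd Y/\dd z=\ord(\nu^{-1})$, the derivative being taken along $\R$. Also, $\lim_{z\to\ii\infty}z(Y-I)=\ord(\nu^{-1})$.
\end{lemma}

\begin{proof}
The Cauchy--Pompeiu formula gives
\begin{equation}\label{CP}
Y(z)=I+\frac1{2\pi\ii}\int_\Sigma\frac{(Y_-v)(s)}{s-z}\dd s-\frac1\pi\iint_\C\frac{(Yw)(s)}{s-z}\dd^2s.
\end{equation}
Consider the finite quantities
\[
\mu_1\coloneqq\|Y_-v\|_{L^4(\Sigma)},\qquad\mu_2\coloneqq\|Yw\|_{L^1(\C)}+\|Yw\|_{L^3(\C)}.
\]
By H\"older's inequality, the area integral in \eqref{CP} is bounded by $C\mu_2$, and the contour integral by $C\mu_1\dist(z,\Sigma)^{-1/4}$. The boundary values of the contour integral have norm at most $C\mu_1$ in $L^4(\Sigma)$, since the Cauchy operator is bounded on that space.

The function $\langle z\rangle^{-4}\dist(z,\Sigma)^{-1/4}$ belongs to $L^1(\C)\cap L^3(\C)$. Thus \eqref{vw} implies
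\[
\mu_1\leq C\nu^{-1}(1+\mu_1+\mu_2),\qquad\mu_2\leq CA(1+\mu_1+\mu_2).
\]
For large $t$, we conclude that $\mu_1=\ord(\nu^{-1})$ and $\mu_2=\ord(A)$. The same bounds give $\|Y_-v\|_{L^1(\Sigma)}=\ord(\nu^{-1})$.

Since $X$ stays away from $\Sigma$, the assertions now follow from \eqref{CP}. For the derivative of the area integral, note that $|s-z|\geq|\Im s|$ for real $z$, so that $|w(s)|\,|s-z|^{-2}\leq CA\langle s\rangle^{-4}$.
\end{proof}

\subsection{Reconstruction}

For real $z$ near $X$, put $E\coloneqq B_R\e^h$ and $\alpha\coloneqq\frac\pi4-\frac12\arctan z$. We claim that
\begin{equation}\label{final}
\Phi_R=T_\infty\tilde Y\e^{\ii\alpha\sigma_2}E^{-\sigma_3},\qquad\tilde Y=I+\ord(\nu^{-1}),\quad\frac{\dd\tilde Y}{\dd z}=\ord(\nu^{-1}).
\end{equation}

If $x\geq0$, then $X$ lies to the right of the band, where $N=\e^{\ii\alpha\sigma_2}$. So \eqref{final} holds with $\tilde Y=Y$.

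If $x<0$, then $X$ lies to the left of the band, where $N\ii\sigma_2=\e^{\ii\alpha\sigma_2}$. By \eqref{scat}, we have $\Phi_RE^{\sigma_3}=TJ$, with $J$ given by the formula in \eqref{j0}. For bounded real $z$, we have $|\e^h|=1$ and $h'=\ord(\nu)$. Hence $J=\ii\sigma_2+\ord(A)$ and $\dd J/\dd z=\ord(A\nu)$, and \eqref{final} follows again from Lemma \ref{lem:Y}.

We now evaluate \eqref{recover} at $z=X$, where $|E|=1$. Since $T_\infty$ is diagonal,
\[
\hat S=E^{\sigma_3}\begin{pmatrix}\cos2\alpha&\sin2\alpha\\\sin2\alpha&-\cos2\alpha\end{pmatrix}E^{-\sigma_3}+\ord(\nu^{-1}).
\]
Here $\cos2\alpha=X/\rho(X)$ and $\sin2\alpha=1/\rho(X)$, while $E^2$ is given by Lemma \ref{lem:h}(c). This proves (a).

By \eqref{infty}, \eqref{Ndef}, and Lemma \ref{lem:Y},
\[
|q|=2A\lim_{z\to\ii\infty}|zT_{12}|=A\bigl(1+\ord(\nu^{-1})\bigr).
\]
Together with \eqref{geom}, this proves (b).

Finally, $\partial_k=A^{-1}\dd/\dd z$, so \eqref{recover} and \eqref{final} give
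\[
\hat\gamma=-\frac\ii Ah'(X)\sigma_3-\frac{\alpha'(X)}AE^{\sigma_3}\sigma_2E^{-\sigma_3}+\ord\Bigl(\frac1{A\nu}\Bigr).
\]
The bounded contribution of $B_R'(0)/B_R(0)$ has been absorbed into the error. The second term is off-diagonal and of size $\ord(A^{-1})$. By Lemma \ref{lem:h}(b),
\[
\gamma_3=\frac{2\nu\rho(X)-m\chi(X)}A+\ord\Bigl(\frac1{A\nu}\Bigr),\qquad\gamma_\perp=\ord(A^{-1}).
\]
Since $A^{-1}=4t/\ell=\ell/(2\nu)$, this is (c). It extends to $|x|\leq\ln^2t$ because $|\gamma_x|=1$ and $\chi$ is smooth. Theorem \ref{thm:main} is proved. \qed

\end{document}
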